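\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,url}
\usepackage[margin=1.15in]{geometry}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Ni}{\mathbb{N}_\infty}
\newcommand{\word}{\mathsf{word}}
\newcommand{\To}{\Rightarrow}
\newcommand{\eps}{\varepsilon}
\newcommand{\BFF}{\mathtt{BFF}}
\newcommand{\FP}{\mathtt{FP}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\Or}{\mathsf{S}}
\newcommand{\enc}{\mathsf{enc}}
\newcommand{\dec}{\mathsf{dec}}
\newcommand{\tab}{\mathsf{tab}}
\newcommand{\cost}{\mathsf{cost}}
\newcommand{\para}[1]{\medskip\noindent\textbf{#1.}}

\title[Polynomial Time at All Finite Types]{A Characterization of Polynomial
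Time at All Finite Types Through Higher-Order Rewriting and Uniform Boundedness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
At order two, polynomial time has an accepted definition: the class $\BFF_2$ of
basic feasible functionals. From order three on, the basic feasible functionals
miss some efficient computations, and proposals to replace them depend on a chosen
model and a chosen form of time bound. We address both choices for the continuous
functionals of every finite type. First, we prove a uniform boundedness theorem:
an oracle machine hereditarily preserves every class of bounds closed under sums
and products if and only if its running time is bounded by a single higher-order
polynomial. Second, we prove that oracle machines, higher-order rewriting with
exceptions, and higher-order rewriting with references compute the same functionals
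in polynomial time. The resulting class is closed under the simply typed
$\lambda$-calculus and admits effective clocks. It equals $\BFF_2$ at order two
and properly contains the basic feasible functionals at order three.
\end{abstract}

\maketitle

\section{Introduction}

The class $\FP$ of polynomial time functions owes its standing to two facts.
Polynomials are the least family of bounds with the closure properties that
programming requires, and the class they define is the same in all the usual models
of computation. For functionals that take first-order functions as inputs, the class
$\BFF_2$ of Mehlhorn~\cite{Meh76} and of Kapron and Cook~\cite{KC96} has reached a
similar standing through its many characterizations. A recent one, by Baillot,
Dal~Lago, Kop and Vale~\cite{BDKV}, uses second-order rewriting and cost--size
interpretations. Their paper ends by asking what happens at order three and above.

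There the question is which class to characterize. The class $\BFF$ is defined at
all finite types~\cite{CU93}, but some third-order functionals outside it are
computed at almost no cost beyond that of running their
input~\cite{Roy,IKR02}. One may instead bound running times by higher-order
polynomials in the sizes of the inputs, as F\'er\'ee does for
strategies~\cite{Fer17}. One must then explain why these are the right bounds, and
why the answer does not depend on the model.

This paper supplies both explanations at every finite type. We define feasibility
without mentioning higher-order polynomials or sizes of functionals. Fix any class
of bounds closed under sums and products. Words are feasible if their lengths are
bounded in the class, and programs are feasible if their cost on feasible arguments
is bounded in the class. We prove that the oracle machines that are feasible for all
such classes are exactly those with a higher-order polynomial time bound. We then
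prove that they compute the same functionals as the feasible rewrite programs with
exceptions or references.

\para{Contributions}
\begin{itemize}
\item We prove a uniform boundedness theorem (Theorem~\ref{thm:ub}). It concerns the
running time of each individual machine. It shows that higher-order polynomials are
complete for an independently defined notion of feasibility.
\item We prove an invariance theorem (Theorem~\ref{thm:main}). Oracle machines and
rewriting with exceptions, with first-order references, or with references of all
finite types define one class $\FP^\omega$ of continuous functionals.
\item We show that higher-order polynomial bounds can be enforced by clocks
(Theorem~\ref{thm:clock}).
\item We show that $\FP^\omega$ is closed under $\lambda$-definability, agrees with
$\BFF_2$, and properly contains $\BFF$ (Corollary~\ref{cor:bff}).
\end{itemize}

\para{Related Work}
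Cook~\cite{Cook92} proposed judging a class of functionals by its closure and
preservation properties. Seth~\cite{Seth93} proved that $\BFF_2$ is the largest
type-two class that satisfies Cook's conditions, has the Ritchie--Cobham property
and preserves suitable classes of first-order functions. This is the closest
predecessor of Theorem~\ref{thm:ub}.

Machines for $\BFF$ beyond order two were studied by Seth~\cite{Seth95} and by
Irwin, Kapron and Royer~\cite{IKR02}. Hainry and P\'echoux~\cite{HP20} use
interpretations at all orders, for a class with restricted inputs (see the
discussion in~\cite{BDKV}). The closest proposal to $\FP^\omega$ is
F\'er\'ee's~\cite{Fer17}. Our lengths follow the pattern of his sizes of strategies,
of the lengths in~\cite{KC96,DR07}, and of Howard's majorants~\cite{How73}. Buss and
Kapron~\cite{BK02} study resource-bounded decision trees at type two. We know of no
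earlier uniform boundedness or invariance theorem at all finite types.

For computability without resource bounds, Longley~\cite{Lon07} showed that many
models yield the same total functionals. Our machines work on Kleene's
associates~\cite{Kle59}, in the dialogue form of van~Oosten~\cite{vO99}. The coding
of programs by dialogues comes from the theory of sequential algorithms and
universal types~\cite{CCF94,Lon03}. Observing calls with exceptions or references
is a technique from~\cite{Lon99}. What we add to this coding is its polynomial cost
at all types.

Our feasibility predicate is a quantitative form of Tait's~\cite{Tait67}. Recovering
a term from invariance under such predicates is in the spirit of~\cite{JT93}. The
proof extends the cut argument for Parikh's theorem~\cite{Par71} with Kaye's idea of
a generic cut~\cite{Kaye08}. Functional interpretations of nonstandard
arithmetic~\cite{BBS12,FG15} extract bounds in a related, proof-theoretic way.

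\para{Outline of the Paper}
Section~\ref{sec:prelim} introduces the models, and Section~\ref{sec:scales} defines
lengths and feasibility. Section~\ref{sec:main} states the main theorems and derives
their consequences. Uniform boundedness is proved in Section~\ref{sec:ub},
invariance in Section~\ref{sec:inv}, and the existence of clocks in
Section~\ref{sec:clock}. Section~\ref{sec:concl} concludes.

\para{Technical Overview}
Suppose that a running time has no polynomial bound. In a nonstandard model there is
then an input on which it exceeds all polynomials at once. At order one, the values
of these polynomials form a cut in which the input is feasible and the running time
is not. At higher orders this argument breaks down. The input must behave well on
\emph{all} arguments that are feasible for the cut, and such arguments need not have
polynomial bounds. We therefore build the cut in stages. Each stage takes one
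potential argument, and either dominates it by a polynomial or makes it infeasible
(Lemma~\ref{lem:dich}). The domination holds only below a threshold. This suffices
because a short dialogue cannot see past the threshold (Lemma~\ref{lem:local}).

For invariance we define, at each type, a program that turns a dialogue oracle into
a functional value and a program that goes the other way. Each calls the other at
lower types, so their costs are bounded by a simultaneous induction
(Lemma~\ref{lem:bounds}).

\section{Preliminaries}\label{sec:prelim}

Let $W=\{0,1\}^*$, with empty word $\eps$. Let $\Ni=\N\cup\{\infty\}$, with
$0*\infty=0$. The \emph{finite types} are generated from $\word$ by $\To$. Each has
the form $\sigma_1\To\cdots\To\sigma_k\To\word$ with $k\ge0$, written
$\vec\sigma\To\word$. We call $\sigma_1,\dots,\sigma_k$ its \emph{argument types},
and induction on types refers to these. The order of $\word$ is $0$. The order of any
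other type is one more than the largest order of its argument types.

\subsection{Higher-Order Rewriting}

We use simply typed applicative rewrite systems as in~\cite{BDKV}, with symbols of
any order and with call-by-value evaluation. Symbols are \emph{constructors} or
\emph{defined}. A rule $\mathsf f\,p_1\cdots p_m\to r$ has base type, $\mathsf f$ is
defined, and the patterns $p_i$ are built from unapplied variables and fully applied
constructors. Rules are left-linear and do not overlap. Words are lists of bits, and
the types of words and bits have no further constructors. A system may use other
base types as well.

A \emph{value} is a ground term in which no base-type subterm is headed by a defined
symbol. A \emph{call} is a base-type term $\mathsf f\,v_1\cdots v_m$ with $\mathsf f$
defined and all $v_i$ values. Each step rewrites the leftmost call. We consider the
following effects, all of whose symbols count as defined.

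\begin{itemize}
\item \emph{Exceptions.} The symbol $\mathsf{catch}$ has type
$((\word\To\word)\To\word)\To\word$, and
\[
\mathsf{catch}\;v\to\mathsf{handle}_e\,(v\;\mathsf{raise}_e),\qquad
\mathsf{handle}_e\,w\to w,
\]
where $e$ is a fresh label. A call $\mathsf{raise}_e\,w$ replaces the nearest
enclosing subterm $\mathsf{handle}_e\,s$ by $w$. It is stuck if there is none.
\item \emph{References of finite type $\tau$.} The symbol $\mathsf{ref}_\tau$ has
type $\tau\To((\word\To\tau)\To(\tau\To\word)\To\word)\To\word$, and
\[
\mathsf{ref}_\tau\,u\,v\to v\;\mathsf{get}_l\;\mathsf{set}_l,
\]
where $l$ labels a fresh cell holding $u$. A call $\mathsf{get}_l\,w\,\vec v$
rewrites to the content of $l$ applied to $\vec v$. A call $\mathsf{set}_l\,u'$
stores $u'$ in $l$ and returns $\eps$.
\end{itemize}

Throughout, we fix any set $\mathcal E$ of these effects that contains
$\mathsf{catch}$ or $\mathsf{ref}_\word$. We work in the union of all finite rewrite
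systems over $\mathcal E$, renamed so that they share only words, bits and effects.
Their rules contain no labels. For every $f:W\to W$ we add an \emph{oracle symbol}
$\Or_f$ with the rules $\Or_f\,w\to f(w)$. A \emph{program} is a value of finite type
without labels. A program without oracle symbols is \emph{oracle-free}; it uses only
finitely many rules.

A ground term $s:\word$ without labels is run from the empty store. A step
$\Or_f\,w\to f(w)$ is charged $1+|w|+|f(w)|$, and every other step is charged $1$. If
$s$ reaches a word, then $\cost(s)$ is the total charge plus the length of that word.
Otherwise $\cost(s)=\infty$. For a program $v:\vec\sigma\To\word$ and programs
$\vec u:\vec\sigma$, put $c(v,\vec u)=\cost(v\,\vec u)$.

We will use two facts that follow by inspection of the rules.
\begin{itemize}
\item \emph{Isolation.} If a term without labels reaches a word, it does so by the
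same steps when evaluated inside a larger term, and it touches no earlier cell.
\item \emph{Opacity.} No rule examines a value of function type. So let
$s[X_1,\dots,X_k]$ be a term without labels, with placeholders for values of type
$\word\To\word$. Apart from the steps inside calls $X_i\,q$, its run depends only on
the answers to these calls, provided they do not use labels created by $s$.
\end{itemize}

\subsection{Basic Feasible Functionals}

An oracle Turing machine (OTM) receives words on its main tape and functions
$W\to W$ as oracles. The answer to a query appears on an answer tape in one step.
For $f:W\to W$ let $|f|_1(n)=\max_{|w|\le n}|f(w)|$. The class $\BFF_2$ consists of
the functionals computed by an OTM in time $P(|\vec f|_1,|\vec w|)$, where the
\emph{second-order polynomial} $P$ is built from numerals, number variables, $+$, $*$
and application of function variables. The class $\BFF$ is the closure of $\BFF_2$
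under the simply typed $\lambda$-calculus. By~\cite{KC96}, this agrees with the
definition in~\cite{CU93}. We interpret its terms over the continuous functionals,
defined next.

\subsection{Names and Continuous Functionals}

A \emph{name} of type $\word$ is a word. When queried, it acts as a constant
function. A name of any other finite type is an arbitrary function $W\to W$. Let
$[w]$ be the word obtained by doubling each bit of $w$ and appending $01$.

Let $\alpha$ be a name of type $\vec\sigma\To\word$ with $k\ge1$ arguments, and let
$\vec\beta$ be names of types $\vec\sigma$. Their \emph{dialogue} starts from the
\emph{transcript} $h_0=\eps$. The \emph{move} at $h_r$ is $m_r=\alpha(h_r)$. If
$m_r=1^i0q$ with $1\le i\le k$, the move is a \emph{question}, and the dialogue
continues from
\[
h_{r+1}=h_r\,[m_r]\,[\beta_i(q)].
\]
Otherwise the dialogue ends, with result $w$ if $m_r=0w$ and with result $\eps$ in
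the remaining cases. Its cost is $c(\alpha,\vec\beta)=\sum_r(1+|m_r|)\in\Ni$. For a
word, $c(w)=|w|$.

The next definition applies both to names and to programs. The arguments of a name
are names, and those of a program are programs.

\begin{definition}
Every word is \emph{total} and \emph{denotes} itself, and $C_\word=W$. An object $v$
of type $\vec\sigma\To\word$ is total if it yields a result on all total arguments.
It denotes $\Phi:\prod_iC_{\sigma_i}\to W$ if it is total and yields $\Phi(\vec G)$
on all arguments denoting $\vec G$. The set $C_{\vec\sigma\To\word}$ consists of the
functionals denoted by names.
\end{definition}

This is a presentation of the Kleene--Kreisel continuous
functionals~\cite{Bez85,LN15}; our proofs do not use that identification. An OTM
\emph{computes} $\Psi\in C_{\vec\sigma\To\word}$ if it halts on all total names and
outputs $\Psi(\vec G)$ on all names denoting $\vec G$.

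A \emph{restriction} of a name is obtained by replacing some of its values by
$\eps$. The restrictions of a word are the word itself and $\eps$. Read a word $h$ as
a list $[m_0][a_0]\cdots[m_r][a_r]$ of moves and answers, taken to be empty if $h$ is
not of this form. Let $h^{(i)}$ be the name that maps $q$ to the answer to the first
question $1^i0q$ in $h$, and to $\eps$ if there is none. When $\sigma_i=\word$, let
$h^{(i)}$ instead be the first answer given by argument $i$, or $\eps$ if there is
none. Write $\vec h=(h^{(1)},\dots,h^{(k)})$.

\begin{lemma}\label{lem:names}\leavevmode
\begin{enumerate}
\item If $\alpha'$ is a restriction of $\alpha$, then
$c(\alpha',\vec\beta)\le c(\alpha,\vec\beta)$.
\item We have $c(h^{(i)},\vec\gamma)\le|h|+1$ for all $\vec\gamma$.
\item If $h$ arises in the dialogue of $\alpha$ with $\vec\beta$, then each
$h^{(i)}$ is a restriction of $\beta_i$, and $h$ arises in the dialogue of $\alpha$
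with $\vec h$.
\end{enumerate}
\end{lemma}

\begin{proof}
The move $\eps$ costs $1$ and ends a dialogue, which gives (1). The transcripts of a
dialogue are distinct. So $h^{(i)}$ plays each answer $a$ recorded in $h$ at most
once, at cost $1+|a|\le|[a]|$, and makes at most one further move, namely $\eps$.
This gives (2). For (3), $\vec h$ gives the same answers as $\vec\beta$ to the
questions in $h$, and is $\eps$ elsewhere.
\end{proof}

\section{Lengths and Scales}\label{sec:scales}

Names and programs are instances of the following notion. A \emph{cost structure}
has a set $A_\sigma$ for each finite type, and a cost $c(v,\vec u)\in\Ni$ for all
$v\in A_{\vec\sigma\To\word}$ and $u_i\in A_{\sigma_i}$, including the case $k=0$.
We require each $A_\sigma$ to contain an element $o_\sigma$ whose cost is bounded by
a constant. For names and programs, take one that returns $\eps$ at once. A
\emph{running time} is any function $T:\prod_iA_{\sigma_i}\to\Ni$. Examples are
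$c(v,\cdot)$ and the number of steps of an OTM on names.

\subsection{Lengths and Polynomials}

The \emph{bounds} of type $\sigma$ form an ordered set $M_\sigma$. Here
$M_\word=\Ni$, and $M_{\sigma\To\tau}$ consists of the monotone maps
$M_\sigma\to M_\tau$, ordered pointwise. A number also stands for the constant bound
of any type. A \emph{(higher-order) polynomial} is a closed simply typed
$\lambda$-term over numerals, $+$ and $*$, interpreted as a bound.

\begin{definition}
The \emph{length} $|v|\in M_\sigma$ of $v\in A_\sigma$ is defined by induction on
types:
\[
|v|(\vec b)=\sup\{\,c(v,\vec u) : |u_i|\le b_i\text{ for all }i\,\},
\]
where $\sup\emptyset=0$. A running time $T$ is \emph{polynomial} if there is a
polynomial $P$ with $T(\vec u)\le P(|\vec u|)$ for all $\vec u$.
\end{definition}

On words this is the usual length. We always have $c(v,\vec u)\le|v|(|\vec u|)$. By
monotonicity, $c(v,\cdot)$ is polynomial exactly when $|v|\le P$ for some polynomial
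$P$. The length of a program is a semantic counterpart of a cost--size
interpretation, with the two components merged.

\subsection{The Preservation Theorem}

\begin{definition}
A \emph{scale} on a set $J$ is a set $\B$ of functions $J\to\N$ that contains the
constants and is closed under sums, products and passage to smaller functions. It is
\emph{linear} if there is an ultrafilter $\U$ on $J$ such that membership in $\B$
depends only on the class of a function modulo $\U$. A function $b:J\to\Ni$ is
\emph{small} if every $g:J\to\N$ with $g\le b$ lies in $\B$.
\end{definition}

The polynomially bounded and the quasi-polynomially bounded functions are scales on
$\N$. The fixed-parameter bounds $f(k)\,n^{O(1)}$ give a scale on $\N^2$. Linear
scales correspond to initial segments of ultrapowers of $\N$ that are closed under
sums and products.

Small functions are closed under sums and products. Indeed, $g\le b+b'$ implies
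$g\le\min(g,b)+\min(g,b')$, and the same holds with $*$ in place of $+$.

\begin{definition}\label{def:feasible}
Fix a scale on $J$. A family $v:J\to A_{\vec\sigma\To\word}$ is \emph{feasible} if
$j\mapsto c(v(j),\vec u(j))$ is small for all feasible families $\vec u$. A running
time $T$ \emph{preserves} the scale if $j\mapsto T(\vec u(j))$ is small for all
feasible families $\vec u$.
\end{definition}

This is a definition by induction on types. For $k=0$ it says that a family of words
is feasible when its lengths form a small function.

Call a family $b:J\to M_\sigma$ \emph{tame} if $j\mapsto b(j)(\vec d(j))$ is small
for all tame families $\vec d$. Tameness is closed downwards. It is a logical
predicate that holds of the numerals, $+$ and $*$. By induction on $\lambda$-terms, a
polynomial applied to tame families is therefore tame.

\begin{theorem}[Preservation]\label{thm:pres}
For every scale, a family $v$ is feasible if and only if $|v|$ is tame. Hence a
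polynomial running time preserves every scale.
\end{theorem}

\begin{proof}
We use induction on the type. Let $|v|$ be tame and $\vec u$ feasible. Then
$|\vec u|$ is tame, so $c(v,\vec u)\le|v|(|\vec u|)$ is small.

Conversely, let $v$ be feasible, let $\vec d$ be tame, and let $g:J\to\N$ satisfy
$g\le|v|(\vec d)$. If $g(j)>0$, choose $\vec u(j)$ with $|u_i(j)|\le d_i(j)$ and
$c(v(j),\vec u(j))\ge g(j)$. If $g(j)=0$, put $u_i(j)=o_{\sigma_i}$. Each $|u_i|$ is
at most $d_i$ plus a constant, so it is tame. Thus $\vec u$ is feasible and $g\in\B$.

Finally, if $T(\vec u)\le P(|\vec u|)$ and $\vec u$ is feasible, then $P(|\vec u|)$
is small.
\end{proof}

\section{From Feasibility to Polynomial Time and Back}\label{sec:main}

Our first result is the converse of Theorem~\ref{thm:pres}.

\begin{theorem}[Uniform Boundedness]\label{thm:ub}
For every OTM on names of any finite types, the following are equivalent.
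\begin{enumerate}
\item Its running time is polynomial.
\item Its running time preserves every scale.
\item Its running time preserves every linear scale.
\end{enumerate}
\end{theorem}

The second says that the resulting class does not depend on the model.

\begin{theorem}[Invariance]\label{thm:main}
For every finite type $\sigma$ and every $\Psi\in C_\sigma$, the following are
equivalent.
\begin{enumerate}
\item $\Psi$ is computed by an OTM with polynomial running time.
\item $\Psi$ is computed by an OTM whose running time preserves every scale.
\item $\Psi$ is denoted by an oracle-free program $t$ with $c(t,\cdot)$ polynomial.
\item $\Psi$ is denoted by an oracle-free program $t$ such that $c(t,\cdot)$
preserves every scale.
\end{enumerate}
In (2) and (4) it suffices to consider linear scales.
\end{theorem}

We write $\FP^\omega$ for this class. As (1) does not mention $\mathcal E$, all
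choices of $\mathcal E$ give the same class. Note that changing $\mathcal E$ changes
the inputs and their lengths as well as the available programs. Before proving the
theorems, we compare $\FP^\omega$ with $\BFF$.

\begin{example}\label{ex:theta}
The following functional is adapted from~\cite{Roy,IKR02}. Let $\delta_x(z)$ be $1$
if $|z|=2^{|x|}$, and $\eps$ otherwise. Put
\[
\Theta(\Phi,x)=
\begin{cases}
1^{2^{|x|}}&\text{if }\Phi(\delta_x)\ne\Phi(\lambda z.\eps),\\
\eps&\text{otherwise.}
\end{cases}
\]
There is a program for $\delta_x$ that reads all of $z$ and has cost polynomial in
$|x|+|z|$. Given $v$ and $x$, run $v$ on this program and on one for
$\lambda z.\eps$, and compare the results. This has cost polynomial in $|v|$ and
$|x|$. If the results differ, then by opacity the first run called $\delta_x$ on a
word of length $2^{|x|}$. Writing the output therefore costs at most a constant times
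the cost of that run. So $\Theta\in\FP^\omega$.
\end{example}

\begin{corollary}\label{cor:bff}
The class $\FP^\omega$ is closed under the simply typed $\lambda$-calculus. At the
types $(\word\To\word)^k\To\word^l\To\word$ it equals $\BFF_2$. It contains $\BFF$,
and the inclusion is proper at order three.
\end{corollary}

\begin{proof}
All words belong to $\FP^\omega$. If $v\,u$ has function type, it is a program with
$|v\,u|\le|v|(|u|)$. So the class is closed under application. The combinators are
given by the base-type rules
\[
\mathsf k\,x\,y\,\vec w\to x\,\vec w,\qquad
\mathsf s\,x\,y\,z\,\vec w\to x\,z\,(y\,z)\,\vec w.
\]
The first has cost at most $1+|x|(|\vec w|)$. The second has cost at most
$1+|x|(|z|,|y|(|z|),|\vec w|)$, plus $|y|(|z|)$ when $y\,z$ has type $\word$. Both
are total and denote the usual combinators. This proves closure.

We have $|\Or_f|(n)\le1+n+2|f|_1(n)$, and a polynomial of one of the stated types
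normalizes to a second-order polynomial. Running a program of polynomial cost on
oracle symbols thus gives a functional in $\BFF_2$, by Lemma~\ref{lem:sim}(1) below.
Conversely, take an OTM with second-order bound $P$ and simulate it as in
Lemma~\ref{lem:sim}(2), answering queries by calling the argument programs $\vec u$.
The function $f_i$ computed by $u_i$, completed by $\eps$, satisfies
$|f_i|_1\le|u_i|$. So at most $n=P(|\vec u|,|\vec w|)$ steps are simulated, and each
query costs at most $|u_i|(n)$. Hence the two classes agree at these types, and
$\BFF\subseteq\FP^\omega$ by closure.

For strictness, relate a word $w$ to $n\in\Ni$ when $|w|\le n$, and lift this to a
logical relation between $C_\sigma$ and $M_\sigma$. Every member of $\BFF_2$ is
related to a polynomial, and hence so is every member of $\BFF$. Let $\Phi_x(f)$ be
the first bit of $f(1^{2^{|x|}})$, or $\eps$ if there is none. It is related to the
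constant bound $1$. If $\Theta$ were related to a polynomial $P$, we would have
$2^{|x|}=|\Theta(\Phi_x,x)|\le P(1,|x|)$ for all $x$. But $P(1,n)$ is an ordinary
polynomial in $n$.
\end{proof}

\section{Uniform Boundedness}\label{sec:ub}

In Theorem~\ref{thm:ub}, (1) implies (2) by Theorem~\ref{thm:pres}, and (2) trivially
implies (3). We prove that (3) implies (1) in every cost structure that is local in
the sense defined next.

\subsection{Names Are Local}

For bounds $x,b$ of the same type and $y\in\N$, write
\[
x\le_y b\quad\text{if}\quad x(\vec d)\le b(\vec d)\text{ for all }\vec d
\text{ with }b(\vec d)\le y.
\]
This relation becomes stronger as $y$ grows. Write $b[n]$ for $b$ applied to the
constant bounds $n$. At type $\word$ this is just $b$.

\begin{definition}
A cost structure is \emph{local} if the following holds. Let $n=|v|(\vec b)$ be
finite, and let $y\in\N$ satisfy $y\ge n$ and $y\ge b_i[n+1]$ for all $i$. If
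$|u_i|\le_yb_i$ for all $i$, then $c(v,\vec u)\le n$.
\end{definition}

\begin{lemma}\label{lem:local}
The cost structure of names is local.
\end{lemma}

\begin{proof}
The case $k=0$ is trivial. Let $n=|\alpha|(\vec b)$, let $y$ be as above, and let
$|\beta_i|\le_yb_i$. If $\beta_i$ is a word, then $b_i\le y$ gives
$|\beta_i|\le b_i$, and we put $\beta_i'=\beta_i$. Otherwise let $\beta_i'$ agree
with $\beta_i$ on words of length at most $n$ and be $\eps$ elsewhere.

We claim that $|\beta_i'|(\vec d)\le b_i(\vec d)$ for all $\vec d$. If
$b_i(\vec d)\le y$, this follows from Lemma~\ref{lem:names}(1). So suppose that
$b_i(\vec d)>y$. Take any dialogue of $\beta'_i$, and let $h$ be its last transcript
of length at most $n$. By Lemma~\ref{lem:names}(3), the moves up to and including
$\beta_i(h)$ also occur in the dialogue of $\beta_i$ with $\vec h$. By
Lemma~\ref{lem:names}(2), that dialogue costs at most $|\beta_i|[n+1]$. Since
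$b_i[n+1]\le y$, we have $|\beta_i|[n+1]\le b_i[n+1]\le y$. After the move at $h$,
the name $\beta_i'$ makes at most one more move, which is $\eps$. So its dialogue
costs at most $y+1\le b_i(\vec d)$, as claimed.

It follows that $c(\alpha,\vec\beta')\le n$. Every question in this dialogue has
length at most $n$, so it is also the dialogue of $\alpha$ with $\vec\beta$.
\end{proof}

\subsection{A Generic Cut}

Fix a local cost structure and a running time $T$ on types $\vec\sigma$ that is not
polynomial. We construct a linear scale that $T$ does not preserve.

Besides \L o\'s's theorem, we use two results from model theory. First, every
structure in a computable language is elementarily equivalent to a countable
\emph{recursively saturated} one~\cite[Section~2.4]{CK90}. In such a structure, a
computable set of formulas with finitely many variables and parameters is realized
as soon as each of its finite subsets is. Second, by the Keisler--Shelah
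theorem~\cite{She71}, any two elementarily equivalent structures have isomorphic
ultrapowers with respect to some ultrafilter.

Let $\mathcal T$ be the finite set of types obtained by closing
$\{\word,\sigma_1,\dots,\sigma_k\}$ under argument types. Let $\mathfrak A$ be the
structure with sorts $A_\tau$ and $M_\tau$ for $\tau\in\mathcal T$. It has symbols
for $c$, $T$, the lengths, the orders and $\infty$. It also has a function symbol for
every polynomial of type $\tau_1\To\cdots\To\tau_m\To\tau$ with
$\tau_1,\dots,\tau_m,\tau\in\mathcal T$. These include the arithmetic operations and
the evaluation maps $(x,\vec d)\mapsto x(\vec d)$.

Let $\mathfrak M$ be countable, recursively saturated and elementarily equivalent to
$\mathfrak A$. For the rest of this subsection we work in $\mathfrak M$. A
\emph{number} is an element of sort $M_\word$ other than $\infty$; it may be
nonstandard. Locality, monotonicity, the definition of length and the identities
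between polynomials are first-order statements, so they hold in $\mathfrak M$.

For a finite set $\Gamma$ of bounds, let $\langle\Gamma\rangle_\tau$ be the set of
bounds of type $\tau$ obtained by applying a polynomial to members of $\Gamma$. A
\emph{condition} is a pair $(\Gamma,y)$ in which the number $y$ exceeds every member
of $\langle\Gamma\rangle_\word$. A condition $(\Gamma',y')$ \emph{extends} it if
$\Gamma\subseteq\Gamma'$ and $y'\le y$.

\begin{lemma}\label{lem:start}
There are $\vec a$ and $y_0\le T(\vec a)$ such that $(\Gamma_0,y_0)$ is a condition,
where $\Gamma_0=\{|a_1|,\dots,|a_k|\}$.
\end{lemma}

\begin{proof}
Consider the formulas $y\ne\infty$, $y\le T(\vec a)$ and $P(|\vec a|)<y$, for all
polynomials $P$. Given $P_1,\dots,P_r$, their sum does not bound $T$. So in
$\mathfrak A$ there is $\vec a$ with $\sum_iP_i(|\vec a|)<T(\vec a)$. This sum is
finite, and $y=1+\sum_iP_i(|\vec a|)$ satisfies the corresponding formulas. Recursive
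saturation now applies.
\end{proof}

\begin{lemma}[Dichotomy]\label{lem:dich}
Let $(\Gamma,y)$ be a condition and $x$ a bound of type $\tau\in\mathcal T$. At least
one of the following holds.
\begin{enumerate}
\item There is $b\in\langle\Gamma\rangle_\tau$ with $x\le_yb$.
\item There is an extension $(\Gamma\cup\{\vec e\,\},y')$ with $y'\le x(\vec e\,)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that (1) fails. Consider the formulas
\[
P(\Gamma,\vec e\,)<\min(y,x(\vec e\,))
\]
in the variables $\vec e$, where $P$ ranges over all polynomials that take these
arguments to type $\word$. Each left-hand side is $b(\vec e\,)$ for some
$b\in\langle\Gamma\rangle_\tau$. Given finitely many such bounds $b_1,\dots,b_r$, let
$b=1+\sum_ib_i$, taken pointwise. Since $x\le_yb$ fails, there is $\vec e$ with
$b(\vec e\,)\le y$ and $b(\vec e\,)<x(\vec e\,)$. Then $b(\vec e\,)$ is a number, so
$b_i(\vec e\,)<b(\vec e\,)\le\min(y,x(\vec e\,))$ for every $i$.

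By recursive saturation, one tuple $\vec e$ satisfies all the formulas. Put
$y'=\min(y,x(\vec e\,))$. The argument includes the case $\tau=\word$, in which
$\vec e$ is empty.
\end{proof}

Enumerate the countably many bounds of $\mathfrak M$. Starting from
$(\Gamma_0,y_0)$, apply Lemma~\ref{lem:dich} to each in turn. Keep the current
condition in case (1), and otherwise pass to the extension. This gives a sequence of
conditions $(\Gamma_m,y_m)$, each extending the previous one. Put
\[
D_\tau=\bigcup_m\langle\Gamma_m\rangle_\tau,\qquad
I=\{\,n: n\le p\text{ for some }p\in D_\word\,\}.
\]
The sets $D_\tau$ are closed under polynomials. So $I$ is an initial segment of the
numbers that contains $1$ and is closed under $+$ and $*$. It contains no $y_m$,
because each $p\in D_\word$ lies in $\langle\Gamma_{m'}\rangle_\word$ for some
$m'\ge m$, and then $p<y_{m'}\le y_m$.

Call a bound $x$ \emph{moderate} if $x(\vec d)\in I$ for all $\vec d$ from $D$.
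Members of $D$ are moderate. Moreover,
\begin{equation}\label{eq:mod}
x\text{ is moderate}\iff x\le_yb\text{ for some }b\in D_\tau
\text{ and some number }y\notin I.
\end{equation}
From right to left, $b(\vec d)\in I$ gives $b(\vec d)\le y$ and hence
$x(\vec d)\le b(\vec d)$. From left to right, consider the stage at which $x$ was
treated. Passing to an extension would have produced $\vec e$ in $D$ with
$x(\vec e\,)\notin I$. So case (1) held.

Define \emph{$I$-feasibility} by induction on types: $v$ is $I$-feasible if
$c(v,\vec u)\in I$ for all $I$-feasible $\vec u$.

\begin{lemma}\label{lem:generic}
An element $v$ is $I$-feasible if and only if $|v|$ is moderate.
\end{lemma}

\begin{proof}
We use induction on the type. At type $\word$ both sides say that $c(v)\in I$.

Let $|v|$ be moderate and let $\vec u$ be $I$-feasible. By induction
and~\eqref{eq:mod}, there are $\vec d$ from $D$ and a number $y\notin I$ with
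$|u_i|\le_yd_i$ for all $i$. Here we take the least of the finitely many thresholds.
Put $n=|v|(\vec d)$. Then $n\le p$ for some $p\in D_\word$, and
$d_i[n+1]\le d_i[p+1]\in D_\word$. So $y$ exceeds $n$ and every $d_i[n+1]$. Locality
gives $c(v,\vec u)\le n\in I$.

Now let $|v|(\vec d)\notin I$ for some $\vec d$ from $D$. As $I$ is closed under
successor, the number $y=\min(y_0,|v|(\vec d))-1$ is not in $I$. Since
$y<|v|(\vec d)$, there is $\vec u$ with $|u_i|\le_yd_i$ for all $i$ and
$c(v,\vec u)>y$. By~\eqref{eq:mod} and induction, $\vec u$ is $I$-feasible. So $v$ is
not.
\end{proof}

The lengths $|a_i|$ lie in $D$. Hence $\vec a$ is $I$-feasible, whereas
$T(\vec a)\ge y_0$ is not in $I$.

\subsection{From the Cut to a Scale}

\begin{proof}[Proof of Theorem~\ref{thm:ub}]
By Lemma~\ref{lem:local}, the construction above applies to any running time $T$ on
names that is not polynomial. Choose an ultrafilter $\U$ on a set $J$ with
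$\mathfrak A^J/\U\cong\mathfrak M^J/\U$. Let $I^*$ be the subset of
$\mathfrak A^J/\U$ that corresponds to the ultrapower of $I$.

At each type, $I$-feasibility is defined by a first-order formula over
$(\mathfrak M,I)$. So, by \L o\'s's theorem, $I^*$ is a proper initial segment of the
numbers that contains $1$ and is closed under $+$ and $*$. For the same reason, there
is an $I^*$-feasible tuple on which the value of $T$ is not in $I^*$.

Let $\B$ consist of the functions $J\to\N$ whose class lies in $I^*$. This is a
linear scale. A function $b:J\to\Ni$ is small exactly when its class lies in $I^*$.
Indeed, if its class is outside $I^*$, choose $y:J\to\N$ outside $\B$; then
$\min(b,y)$ is finite-valued and outside $\B$. The other direction is immediate. By
induction on types, a family is therefore feasible exactly when its class is
$I^*$-feasible. Thus $T$ does not preserve $\B$.
\end{proof}

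\begin{remark}
Locality can be dropped by adjusting the length. In an arbitrary cost structure, let
$\|v\|(\vec b)$ be the least $n\in\N$ such that $c(v,\vec u)\le n$ whenever
$\|u_i\|\le_nb_i$ for all $i$, and let it be $\infty$ if there is none. This is
monotone in $\vec b$ and satisfies the locality condition. Also, if
$y<\|v\|(\vec b)$, then some $\vec u$ has $\|u_i\|\le_yb_i$ for all $i$ and
$c(v,\vec u)>y$. These are the only properties of lengths used above. So in every
cost structure, a running time that preserves all linear scales is bounded by a
polynomial in $\|\vec u\|$.
\end{remark}

\section{Invariance}\label{sec:inv}

We translate between programs and names in Section~\ref{sec:coding}, bound the cost
of the translations in Section~\ref{sec:cost}, and then prove Theorem~\ref{thm:main}.

\subsection{Encoding Programs as Names}\label{sec:coding}

By induction on $\sigma$ we define oracle-free programs
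\[
\dec_\sigma:(\word\To\word)\To\sigma,\qquad \enc_\sigma:\sigma\To\word\To\word,
\]
and a name $v^\sharp$ for each program $v:\sigma$. At the base type,
\[
\dec_\word\,f\to f\,\eps,\qquad\enc_\word\,w\,q\to w,\qquad w^\sharp=w.
\]
Now let $\sigma=\vec\sigma\To\word$ with $k\ge1$. We omit type subscripts.

\para{Decoding}
The call $\dec\,f\,\vec u$ plays a dialogue, starting from $h=\eps$. It computes
$m=f\,h$. If $m$ is a question $1^i0q$, it computes $a=\enc\,u_i\,q$ and repeats
with $h[m][a]$. Otherwise it returns the result specified by $m$. Apart from the
calls to $f$ and $\enc$, this is a first-order loop on words, in which each round
takes polynomially many steps.

\para{Encoding}
Let $\tab_i\,h\,q$ be a first-order polynomial time program that reads all of $q$
and searches $h$ for the question $1^i0q$. It returns the answer to the first
occurrence. If there is none, it returns $\eps$, and we say that the call
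\emph{misses}. The \emph{table run} of $v$ at $h$ is the run of
\[
v\,(\dec\,X_1)\cdots(\dec\,X_k)\qquad\text{with }X_i=\tab_i\,h.
\]
If some call to a placeholder misses, put $v^\sharp(h)=1^i0q$, where $X_i\,q$ is the
first such call. If the run reaches $w$ without a miss, put $v^\sharp(h)=0w$.
Otherwise put $v^\sharp(h)=\eps$.

The call $\enc\,v\,h$ performs the table run and watches for a miss. This is the only
place where an effect is needed.
\begin{itemize}
\item With $\mathsf{catch}$, it runs under a fresh handler. A miss raises $1^i0q$,
and a normal result $w$ is returned as $0w$.
\item With $\mathsf{ref}_\word$, it allocates a cell holding $\eps$. A miss stores
$1^i0q$ if the cell still holds $\eps$, and the run continues. On reaching $w$, it
returns the content of the cell if that is nonempty, and $0w$ otherwise.
\end{itemize}
The program $v$ has no other access to the fresh label. By opacity, both versions
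return $v^\sharp(h)$ whenever the table run reaches a word.

\begin{lemma}\label{lem:run}\leavevmode
\begin{enumerate}
\item Let the program $f$ compute the function $\alpha$. Suppose that the dialogue
of $\alpha$ with $\vec u^{\,\sharp}$ ends, and that $\enc\,u_i\,q$ returns
$u_i^\sharp(q)$ for each of its questions $1^i0q$. Then $\dec\,f\,\vec u$ follows
this dialogue and returns its result.
\item Suppose that $v\,(\dec\,\Or_{\beta_1})\cdots(\dec\,\Or_{\beta_k})$ reaches $w$
with cost $n$. Then the dialogue of $v^\sharp$ with $\vec\beta$ has result $w$ and
cost at most $(k+2)(n+1)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) follows from isolation. For (2), list the distinct calls to the $k$
displayed oracles in order of first occurrence. Suppose that $h$ records the first
$r$ of them with their true answers. By opacity, the table run at $h$ agrees with the
given run up to the next call in the list, and that call misses. If the list is
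exhausted, the table run reaches $w$. So the dialogue asks exactly the listed
questions and then returns $w$. A question $1^i0q$ costs at most $(k+2)(1+|q|)$,
while the corresponding oracle step was charged at least $1+|q|$. The last move
costs $2+|w|$, and $n$ includes $|w|$.
\end{proof}

At type $\word$, the next lemma refers to the word that $\dec\,f$ reaches.

\begin{lemma}\label{lem:correct}\leavevmode
\begin{enumerate}
\item If a program $f$ computes a total name $\alpha$, then $\dec\,f$ is total and
denotes whatever $\alpha$ denotes.
\item If $v$ is total, then $\enc\,v\,h$ returns $v^\sharp(h)$ for every $h$.
Moreover, $v^\sharp$ is total and denotes whatever $v$ denotes.
\end{enumerate}
\end{lemma}

\begin{proof}
We use simultaneous induction on the type. The base case is immediate. Part (1)
follows from Lemma~\ref{lem:run}(1) and part (2) at the argument types.

For (2), the names $h^{(i)}$ are total by Lemma~\ref{lem:names}(2). By part (1) at
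the argument types, the table run applies $v$ to total arguments. It therefore
reaches a word, and $\enc\,v\,h$ returns $v^\sharp(h)$. If $\vec\beta$ is total, then
so are the arguments $\dec\,\Or_{\beta_i}$, and they denote whatever the $\beta_i$
denote. Lemma~\ref{lem:run}(2) gives the remaining claims.
\end{proof}

\subsection{Bounding the Cost of the Encoding}\label{sec:cost}

At type $\word$, write $|\dec\,f|$ for the cost of the term $\dec\,f$. This also
bounds the length of its result. By isolation,
\begin{equation}\label{eq:apply}
\cost\bigl(v\,(\dec\,f_1)\cdots(\dec\,f_k)\bigr)\le
|v|\bigl(|\dec\,f_1|,\dots,|\dec\,f_k|\bigr)+\sum_{\sigma_i=\word}|\dec\,f_i|.
\end{equation}

\begin{lemma}\label{lem:bounds}
For every finite type $\sigma$ and every $i$ there are polynomials $Q_1,\dots,Q_4$
such that, for all names $\alpha$ and programs $v$ of type $\sigma$ and all words $h$,
\begin{align*}
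&\text{(1)}\quad|\dec_\sigma\,\Or_\alpha|\le Q_1(|\alpha|),&
&\text{(2)}\quad|\dec_\sigma\,(\tab_i\,h)|\le Q_2(|h|),\\
&\text{(3)}\quad|v^\sharp|\le Q_3(|v|),&
&\text{(4)}\quad\cost(\enc_\sigma\,v\,h)\le Q_4(|v|,|h|).
\end{align*}
If the bound in (4) is finite, then $\enc_\sigma\,v\,h$ returns $v^\sharp(h)$.
\end{lemma}

\begin{proof}
We use simultaneous induction on $\sigma$. The base case is immediate. Let
$\sigma=\vec\sigma\To\word$, and mark the polynomials for $\sigma_j$ with a
superscript $j$.

(1) Let $\vec u$ be programs. By (3) at the argument types, the dialogue of $\alpha$
with $\vec u^{\,\sharp}$ costs at most
\[
n=|\alpha|\bigl(Q_3^1(|u_1|),\dots,Q_3^k(|u_k|)\bigr).
\]
Put $N=n+\sum_jQ_4^j(|u_j|,n)$, and suppose that $N$ is finite. The dialogue has at
most $n$ moves, each of length at most $n$. By (4) at the argument types, every call
$\enc\,u_j\,q$ that it requires returns the correct answer with cost at most $N$. In
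particular the answers have length at most $N$, and the transcripts have length
$O(N^2)$. By Lemma~\ref{lem:run}(1),
\[
c(\dec\,\Or_\alpha,\vec u)\le K(N+1)^K
\]
for a constant $K\ge1$. This also holds when $N=\infty$. The right-hand side is a
polynomial in $|\alpha|$ and $|\vec u|$, which gives $Q_1$.

(2) The program $\tab_i\,h$ computes $h^{(i)}$. By Lemma~\ref{lem:names}(2), we can
repeat the previous argument with $n=|h|+1$. Each table lookup takes polynomially
many steps in $N$.

(3) By~\eqref{eq:apply} and (1) at the argument types, the cost of
$v\,(\dec\,\Or_{\beta_1})\cdots(\dec\,\Or_{\beta_k})$ is bounded by a polynomial in
$|v|$ and $|\vec\beta|$. By Lemma~\ref{lem:run}(2), so is $c(v^\sharp,\vec\beta)$.

(4) By~\eqref{eq:apply} and (2) at the argument types, the cost $n$ of the table run
is bounded by a polynomial in $|v|$ and $|h|$. Suppose that this bound is finite.
Then $\enc\,v\,h$ returns $v^\sharp(h)$. Watching for a miss adds a constant number
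of steps to each table call. The output is either $0w$ with $|w|\le n$, or $1^j0q$.
In the second case $|q|\le n$, because the table reads $q$. So the cost is $O(n+1)$.
\end{proof}

\subsection{The Simulations}

\begin{lemma}\label{lem:sim}\leavevmode
\begin{enumerate}
\item Fix an oracle-free term of type $\word$ without labels, with placeholders for
oracle symbols and words. An OTM given these oracles and words can evaluate it in
time polynomial in its cost and the lengths of the words.
\item A finite rewrite system can simulate a given OTM, calling a supplied program
for each query. Apart from these calls, the cost is polynomial in the number of
machine steps and the lengths of the input words.
\end{enumerate}
\end{lemma}

\begin{proof}
Both constructions are standard; compare~\cite[Sections~5.3, 6.1 and~6.2]{BDKV}. For
(1), keep the term and the store as an acyclic graph. Only values are duplicated or
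stored, so only values are shared, and each rewrite step is one graph step. Matching
is local because rules are left-linear. An ordinary step or an effect adds a bounded
number of nodes, and an oracle step adds a number linear in its charge. Finding and
contracting the leftmost call takes time polynomial in the size of the graph. A word
is stored as a list, so it can be written out within the same bound.

For (2), represent each tape by two lists and each transition by a rule. At a query,
pass the content of the query tape to the supplied program, and use the result as
the new answer tape.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Conditions (1) and (2) are equivalent by Theorem~\ref{thm:ub}, for all scales or for
linear ones. Condition (3) implies (4) by Theorem~\ref{thm:pres}.

Assume (4) for linear scales. Let $M$ be the OTM that, on names $\vec\beta$,
evaluates
\[
t\,(\dec\,\Or_{\beta_1})\cdots(\dec\,\Or_{\beta_k}).
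\]
By Lemma~\ref{lem:correct}(1), $M$ computes $\Psi$. Fix a linear scale and feasible
families $\vec\beta$. By Theorem~\ref{thm:pres} their lengths are tame. By
Lemma~\ref{lem:bounds}(1), so are the lengths $|\dec\,\Or_{\beta_i}|$. The arguments
of type $\word$ thus evaluate at small cost, and Theorem~\ref{thm:pres} shows that
$t$ is then applied to feasible families of programs. So the cost of the whole term
is small. By Lemma~\ref{lem:sim}(1), the running time of $M$ is small too. This
proves (2) for linear scales.

Finally, assume (1), with machine $M$ and polynomial $P$. Let $t\,\vec u$ simulate
$M$, placing the word arguments on the main tape and answering a query $q$ to oracle
$i$ by $\enc\,u_i\,q$. By Lemma~\ref{lem:correct}(2), $t$ denotes $\Psi$. For
arbitrary programs $\vec u$, Lemma~\ref{lem:bounds}(3) shows that $M$ makes at most
\[
n=P\bigl(Q_3^1(|u_1|),\dots,Q_3^k(|u_k|)\bigr)
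\]
steps on $\vec u^{\,\sharp}$. Put $N=n+\sum_iQ_4^i(|u_i|,n)$. This also bounds the
lengths of the word arguments. If $N$ is finite, then each query has length at most
$n$ and is answered correctly with cost at most $N$. By Lemma~\ref{lem:sim}(2),
$c(t,\vec u)\le K(N+1)^K$ for a constant $K\ge1$. The same inequality holds when
$N=\infty$. This proves (3).
\end{proof}

\section{Clocks}\label{sec:clock}

Lengths cannot in general be computed from names, and they may be infinite. At order
two, one can enforce a time bound by evaluating it on the part of the oracle seen so
far; see~\cite{KC96} and~\cite[Section~6.3]{BDKV}. We extend this to all finite
types. Call a name \emph{finite} if it is a word or has only finitely many values
other than $\eps$. We present finite names by tables.

\begin{lemma}\label{lem:eval}
For a fixed polynomial $P$, the number $P(|\vec\alpha|)$ can be computed in
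polynomial time from finite names $\vec\alpha$.
\end{lemma}

\begin{proof}
Let $\alpha$ have function type. Call $h$ \emph{reachable} for $\alpha$ if it arises
in some dialogue of $\alpha$. By Lemma~\ref{lem:names}(3), this can be tested by
playing $\alpha$ against $\vec h$ for as long as the transcript is a prefix of $h$.
Let $H_\alpha$ consist of $\eps$ and the reachable $h$ with $\alpha(h)\ne\eps$. For
$h\in H_\alpha$, let $\omega_\alpha(h)$ be the cost of the moves up to and including
$\alpha(h)$, plus $1$ if $\alpha(h)$ is a question.

The dialogue of $\alpha$ with $\vec h$ costs at least $\omega_\alpha(h)$. If $\alpha$
is finite, its dialogue with any $\vec\beta$ costs exactly $\omega_\alpha(h)$, where
$h$ is its last transcript in $H_\alpha$. For this $h$ we have
$|h^{(i)}|\le|\beta_i|$ by Lemma~\ref{lem:names}. Therefore
\begin{align}
|\alpha|(\vec b)&=\sup\{\,\omega_\alpha(h):h\in H_\alpha,\
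|h^{(i)}|\le b_i\text{ for all }i\,\},\label{eq:len}\\
|\alpha|\le b&\iff\omega_\alpha(h)\le b(|\vec h|)
\text{ for all }h\in H_\alpha.\label{eq:cmp}
\end{align}

Put $P$ in long $\beta\eta$-normal form. We evaluate its subterms of type $\word$
recursively, with the free variables bound to lengths of finite names. Numerals,
sums, products and variables of type $\word$ are immediate. The remaining case is
$x\,(\lambda\vec z_1.P_1)\cdots(\lambda\vec z_k.P_k)$, with $x$ bound to $|\alpha|$.
By~\eqref{eq:len}, it suffices to decide $|h^{(i)}|\le\lambda\vec z_i.P_i$ for each
$h\in H_\alpha$ and each $i$. If $h^{(i)}$ is a word, we evaluate $P_i$ and compare.
Otherwise we use~\eqref{eq:cmp}, which requires one evaluation of $P_i$ for each
member of $H_{h^{(i)}}$.

Each evaluation makes polynomially many recursive calls, on tables extracted from
the given ones. The depth of the recursion depends only on $P$.
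\end{proof}

\begin{theorem}\label{thm:clock}
From an OTM $M$ and a polynomial $P$ one can effectively construct an OTM $M_P$ with
polynomial running time. If $P$ bounds the running time of $M$, then $M_P$ and $M$
have the same outcome on all names.
\end{theorem}

\begin{proof}
On names $\vec\beta$, the machine $M_P$ maintains finite restrictions $\vec\alpha$.
Word inputs are kept in full, and the other tables start empty. It simulates $M$ step
by step. Before passing on a query $h$ to $\beta_i$, it tests whether $h$ is
reachable for $\beta_i$, as in the previous proof. It records in $\alpha_i$ every
value of $\beta_i$ read during the test, including $\beta_i(h)$ if $h$ is reachable.
After step $r$, it stops with output $\eps$ if $r>P(|\vec\alpha|)$.

Since $|\alpha_i|\le|\beta_i|$, at most $n=P(|\vec\beta|)+1$ steps are simulated.
Each recorded value is a move of $\beta_i$ against names of length at most $n+1$, so
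its length is at most $|\beta_i|[n+1]$. By Lemma~\ref{lem:eval}, the running time of
$M_P$ is polynomial in $n+\sum_i|\beta_i|[n+1]$.

Now suppose that $P$ bounds the running time of $M$, and consider the state after $r$
steps. For each oracle, let $\beta_i^*$ be the restriction of $\beta_i$ to the words
queried by $M$ or recorded so far. Leave word inputs unchanged. A word that was
queried but not recorded is unreachable for $\beta_i$, and hence for its
restrictions. So $\beta_i^*$ and $\alpha_i$ have the same dialogues and the same
length. The machine $M$ makes the same first $r$ steps on $\vec\beta^*$ as on
$\vec\beta$. Therefore $r\le P(|\vec\beta^*|)=P(|\vec\alpha|)$, and the clock never
stops the simulation.
\end{proof}

The proof also shows that a polynomial bound constrains every stage of every run,
even on inputs whose lengths are infinite.

\section{Conclusion}\label{sec:concl}

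At every finite type, an oracle machine has a higher-order polynomial time bound
exactly when it preserves feasibility in every scale. The class $\FP^\omega$ computed
by these machines is also the class computed by feasible rewriting with exceptions or
references. Thus both traditional arguments for $\FP$ extend to all finite types.
They lead to $\BFF_2$ at order two and to a class larger than $\BFF$ at order three.

Some questions are not settled here. The encoding of programs uses an effect, and we
make no completeness claim for effect-free rewriting above order two. The clocked
machines enumerate the polynomial time algorithms on names, but not every such
algorithm computes a functional. We have also not determined whether $\FP^\omega$
agrees on total functionals with F\'er\'ee's game-based class.

\end{document}
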